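\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\setlist[enumerate]{label={(\roman*)}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\OPT}{\ensuremath{\textsc{Opt}}}
\newcommand{\ALG}{\ensuremath{\textsc{Alg}}}
\newcommand{\LFD}{\ensuremath{\textsc{LFD}}}
\newcommand{\GD}{\ensuremath{\textsc{GreedyDual}}}
\newcommand{\PRIO}[1]{\ensuremath{\textsc{Prio}_{#1}}}
\newcommand{\ASG}[1]{\ensuremath{\textsc{ASG}_{#1}}}
\newcommand{\ASGD}[1]{\ensuremath{\textsc{ASG}_{#1}^{\mathrm d}}}
\newcommand{\ASGR}[1]{\ensuremath{\textsc{ASG}_{#1}^{\mathrm r}}}
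\newcommand{\PAG}[1]{\ensuremath{\textsc{Pag}_{#1}}}
\newcommand{\PAGD}[1]{\ensuremath{\textsc{Pag}_{#1}^{\mathrm d}}}
\newcommand{\PAGR}[1]{\ensuremath{\textsc{Pag}_{#1}^{\mathrm r}}}
\newcommand{\VCR}[1]{\ensuremath{\textsc{VC}_{#1}^{\mathrm r}}}
\newcommand{\IRR}[1]{\ensuremath{\textsc{IR}_{#1}^{\mathrm r}}}
\newcommand{\CE}[1]{\ensuremath{\mathcal{C}_{\eta_0,\eta_1}^{#1}}}
\newcommand{\CM}[1]{\ensuremath{\mathcal{C}_{\mu_0,\mu_1}^{#1}}}
\newcommand{\RCE}[1]{\ensuremath{\mathcal{RC}_{\eta_0,\eta_1}^{#1}}}
\newcommand{\RCM}[1]{\ensuremath{\mathcal{RC}_{\mu_0,\mu_1}^{#1}}}
\newcommand{\ABC}{\ensuremath{(\alpha,\beta,\gamma)}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Randomized Complexity Classes for Online Problems \\
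and the Hardness of Paging with Discard Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berg, Boyar, Favrholdt, and Larsen classify online problems with binary predictions by comparing them with deterministic string guessing. They obtain a strict hierarchy, and they show that paging with discard predictions and cache size $k$ lies in the $k$th class but, for $k\geq5$, is not complete for it. The exact hardness of this paging problem was left open.

We construct a finer strict hierarchy, indexed by the reals and based on randomized string guessing, and we prove that deterministic paging is complete for level $k$. Explicitly, let $\mu_b$ count the wrong predictions of $b$. A deterministic paging algorithm of cost at most $\alpha\OPT+\beta\mu_0+\gamma\mu_1+O(1)$ exists if and only if $\alpha\geq1$, $\alpha+\beta\geq k$, and $\alpha+(k-1)\gamma\geq k$.

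Randomized paging enters the hierarchy exactly at level $H_k$. For every $k$ and $\gamma$, we determine the smallest $\alpha$ that a randomized algorithm can achieve, and a single algorithm attains it for all $\gamma$. This algorithm is $(1,H_k-1,1)$-competitive, which is optimal among $1$-consistent algorithms. The randomized trade-off among all three coefficients is determined up to an additive $1$ in $\alpha$.
\end{abstract}

\section{Introduction}

Membership in a complexity class bounds the difficulty of a problem from above, while completeness determines it. In this paper, we construct classes of online problems for which paging with one prediction bit per request is complete, and we use them to measure how much randomization helps for this problem.

With binary predictions, there are two kinds of errors. An algorithm is \emph{$\ABC$-competitive} if, up to an additive constant, its cost is at most $\alpha\OPT+\beta\mu_0+\gamma\mu_1$, where $\mu_b$ is the number of wrong predictions of $b$. Berg, Boyar, Favrholdt, and Larsen~\cite{BBFL} built a complexity theory on this notion, and Berg~\cite{B25} extended it to maximization problems. Their class $\CM{t}$, for $t\in\ZZ^+$, consists of the problems admitting every triple that a deterministic algorithm can achieve for the string guessing problem $\ASG{t}$. The classes form a strict hierarchy, with bounded degree Vertex Cover and bounded overlap Interval Rejection as complete problems.

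Paging does not fit this hierarchy exactly. In \emph{Paging with Discard Predictions} ($\PAG{k}$), introduced by Antoniadis et al.~\cite{ABE}, the cache has size $k$, and each prediction says whether the optimal algorithm \LFD{} evicts the requested page before its next request. For deterministic algorithms, the lower bounds of~\cite{ABE} are
\begin{equation}\label{eq:known}
\alpha+\beta\geq k \quad\text{and}\quad \alpha+(k-1)\gamma\geq k,
\end{equation}
and the upper bounds are $(\alpha,k-\alpha,1)$ for $1\leq\alpha\leq k$. Berg et al.\ proved that $\PAG{k}\in\CM{k}$. For $k\geq5$, they also gave a $(k-\frac1{3k^2},2k,1-\frac1{3k^2})$-competitive algorithm, which shows that the problem is not complete. A wide gap remained: for $\alpha=(k+1)/2$, say, the best $\gamma$ was only known to lie between $1/2$ and $1$.

For randomized algorithms, Antoniadis et al.\ achieved $(1,2H_k,1)$, where $H_k=\sum_{i=1}^k1/i$. They proved that $\alpha+\beta\geq H_k$ and $\alpha+(k-1)\gamma\geq H_k$, and that $\alpha=1$ forces $\gamma\geq1/7$. They asked for a better dependence on $\mu_1$ when $\mu_1$ is large.

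Our first contribution is a strict hierarchy of classes $\RCM{t}$, one for each real $t\geq1$, based on \emph{randomized} string guessing (Theorem~\ref{thm:hierarchy}). For integers $t\geq2$, the class $\RCM{t}$ is strictly smaller than $\CM{t}$. We prove that \emph{deterministic} paging is $\RCM{k}$-complete for every $k$ (Theorem~\ref{thm:det}). In particular, \eqref{eq:known} is tight everywhere, and for $k\geq2$, the Pareto-optimal triples are exactly
\[
\Bigl(\alpha,\;k-\alpha,\;\frac{k-\alpha}{k-1}\Bigr),\qquad 1\leq\alpha\leq k.
\]

Our second contribution concerns randomized paging (Theorem~\ref{thm:rand}). The smallest achievable $\alpha$, as a function of $\gamma<1$, is the piecewise linear function with breakpoints
\[
\gamma=\frac{c}{c+k},\qquad \alpha=\gamma+H_{c+k}-H_c,\qquad c=0,1,2,\ldots
\]
It tends to $\gamma+\ln(1/\gamma)$ as $k$ grows. One algorithm attains the whole curve, with $\beta=H_k-\gamma$. It is $(1,H_k-1,1)$-competitive, and its cost grows only logarithmically with $\mu_1$, which answers the question from~\cite{ABE}. It follows that randomized paging is in $\RCM{t}$ if and only if $t\geq H_k$. When $\beta$ is prescribed as well as $\gamma$, we determine the smallest $\alpha$ up to an additive $1$. Figure~\ref{fig:graph} shows how the problems are related.

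\begin{figure}[tb]
\centering
\begin{tikzpicture}[strict/.style={-{Latex[open,scale=1.4]}},both/.style={{Latex[scale=1.2]}-{Latex[scale=1.2]}}]
\node (pr) at (0,0) {$\PAGR{k}$};
\node (ah) at (3,0) {$\ASGR{H_k}$};
\node (ak) at (6,0) {$\ASGR{k}$};
\node (ad) at (9,0) {$\ASGD{k}$};
\node (pd) at (6,-1.5) {$\PAGD{k}$};
\node (vc) at (5,1.5) {$\VCR{k}$};
\node (ir) at (7,1.5) {$\IRR{k}$};
\draw[strict] (pr) -- (ah);
\draw[strict] (ah) -- (ak);
\draw[strict] (ak) -- (ad);
\draw[both] (ak) -- (pd);
\draw[both] (ak) -- (vc);
\draw[both] (ak) -- (ir);
\end{tikzpicture}
\caption{Relative hardness with respect to $(\mu_0,\mu_1)$, for $k\geq2$. Superscripts distinguish deterministic from randomized algorithms. A single arrow points to a strictly harder problem, and a double arrow joins equally hard problems.}
\label{fig:graph}
\end{figure}

Both of our paging algorithms start from known ones. The deterministic algorithm is Young's \GD{} for weighted caching~\cite{Y94}, with weights supplied by a string guessing algorithm. The randomized algorithm uses a reformulation of the priority rule of \textsc{OnlineMin}, due to Brodal, Moruz, and Negoescu~\cite{BMN15}, which builds on~\cite{KP00,ACN00}. Moruz and Negoescu~\cite{MN12} studied this rule with general priorities, and Chen et al.~\cite{CZTWD26} combined it with predictions to obtain consistency $1$ and robustness $H_k+O(1)$. Skachkov et al.~\cite{SPDD26} obtain consistency $1$ and robustness $H_k$ from numerical predictions, with smoothness measured by their total absolute error. Those guarantees are not expressed in terms of $\mu_0$ and $\mu_1$. What is new here is the choice of weights and priorities and the analysis of the priority rule, in particular the periodic sampling argument of Lemma~\ref{lem:periodic}.

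\section{Preliminaries}

An instance is a triple $I=(x,\hat x,r)$. Here $r=\langle r_1,\ldots,r_n\rangle$ is the request sequence, $x\in\{0,1\}^n$ encodes an optimal solution, and $\hat x\in\{0,1\}^n$ predicts $x$. The bit $\hat x_i$ arrives with $r_i$. A randomized algorithm is a distribution over deterministic ones. The adversary is oblivious, and $\ALG(I)$ denotes expected cost. We write $[n]=\{1,\ldots,n\}$ and $H_0=0$.

\subsection{Competitiveness and Relative Hardness}

An \emph{error measure} is a nonnegative function of $(x,\hat x)$. It is \emph{insertion monotone} if inserting correctly predicted bits never increases it. The canonical pair is
\[
\mu_0(I)=\sum_{i=1}^n x_i(1-\hat x_i)\quad\text{and}\quad\mu_1(I)=\sum_{i=1}^n(1-x_i)\hat x_i,
\]
and this pair is meant whenever no other is mentioned.

\begin{definition}
Let $\alpha,\beta,\gamma\geq0$ be constants. An algorithm \ALG{} is \emph{$\ABC$-competitive with respect to $(\eta_0,\eta_1)$} if, for some constant $\kappa$ and all instances $I$,
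\[
\ALG(I)\leq\alpha\OPT(I)+\beta\eta_0(I)+\gamma\eta_1(I)+\kappa .
\]
It is \emph{strictly} so if $\kappa=0$ works.
\end{definition}

In~\cite{BBFL}, the coefficients may also depend on the instance. Throughout this paper, they are constants.

We regard the deterministic and the randomized version of a problem as two problems, marked by the superscripts $\mathrm d$ and $\mathrm r$. The as-hard-as relation of~\cite{BBFL} then applies to any two such problems.

\begin{definition}
Fix a pair of error measures. The \emph{region} $\Reg(P)$ is the set of triples $\ABC$ for which $P$ has an $\ABC$-competitive algorithm. A problem $Q$ is \emph{as hard as} $P$, written $Q\geq_{\mathrm o}P$, if $\Reg(Q)\subseteq\Reg(P)$. The coordinatewise minimal triples of a region are \emph{Pareto-optimal}.
\end{definition}

Every region is closed under increasing a coordinate. The region of a randomized problem is also convex, since an initial coin toss can choose between two algorithms.

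\subsection{Paging}

In paging, a cache of size $k$ starts empty, each requested page must be in the cache when it is served, and the cost is the number of pages loaded. The number of distinct pages is not bounded in advance. The optimal offline algorithm \LFD{}~\cite{B66} evicts only on a fault with a full cache, and then it picks a page whose next request is latest. Ties among pages that are never requested again are broken in any fixed way.

We call the indices $i\in[n]$ \emph{items}. Item $i$ represents the page $r_i$ from time $i$ until that page is requested again, and during this period, it is \emph{alive}. Evicting a page means evicting its alive item.

\begin{definition}[\cite{ABE}]
In \emph{Paging with Discard Predictions} ($\PAG{k}$), $x_i=1$ if and only if \LFD{} evicts item $i$.
\end{definition}

Let $k'$ be the minimum of $k$ and the number of distinct pages in $r$. Then
\begin{equation}\label{eq:opt}
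\OPT(I)=k'+\sum_{i=1}^n x_i .
\end{equation}
We use the following known bounds.

\begin{theorem}\label{thm:known}
Let $k\in\ZZ^+$.
\begin{enumerate}
\item Every triple in $\Reg(\PAGD{k})$ satisfies~\eqref{eq:known}, and every triple in $\Reg(\PAGR{k})$ satisfies $\alpha+\beta\geq H_k$~\cite{ABE}.\label{it:knownlower}
\item $(H_k,0,0)\in\Reg(\PAGR{k})$~\cite{MS91,ACN00}.\label{it:knownupper}
\end{enumerate}
\end{theorem}

Moreover, $\alpha\geq1$ is always necessary, as is seen from instances with correct predictions and unbounded optimal cost.

\section{Asymmetric String Guessing with Randomization}

We use the base problem of~\cite{BBFL}, with a real parameter.

\begin{definition}
Let $t\geq1$ be real. In \emph{$(1,t)$-Asymmetric String Guessing} ($\ASG{t}$), an algorithm sees $\hat x_i$ and outputs a bit $y_i$, for $i=1,\ldots,n$, and it learns $x$ only at the end. Its cost is $\sum_i\bigl(y_i+tx_i(1-y_i)\bigr)$, so $\OPT(I)=\sum_ix_i$.
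\end{definition}

For a randomized algorithm, $p_i=\Pr[y_i=1]$ is a function of $\hat x_1,\ldots,\hat x_i$ alone, and
\begin{equation}\label{eq:asg}
\ALG(I)=\sum_{i=1}^n\bigl(p_i+tx_i(1-p_i)\bigr).
\end{equation}

Deterministic algorithms cannot trade $\alpha$ against $\gamma$ gradually:

\begin{lemma}[\cite{BBFL}]\label{lem:jump}
Let $t\in\ZZ^+$ and $\ABC\in\Reg(\ASGD{t})$. Then $\alpha\geq t$ or $\gamma\geq1$.
\end{lemma}

Randomized algorithms can. Let
\[
\Delta_t=\bigl\{\ABC\in\RR_{\geq0}^3 \bigm| \alpha\geq1,\ \alpha+\beta\geq t,\ \alpha+(t-1)\gamma\geq t\bigr\}.
\]
These are the triples that are coordinatewise at least some point of the segment from $(t,0,0)$ to $(1,t-1,1)$.

\begin{theorem}\label{thm:asg}
For every real $t\geq1$, $\Reg(\ASGR{t})=\Delta_t$.
\end{theorem}
\begin{proof}
For $\gamma\in[0,1]$, the algorithm with $p_i=\gamma\hat x_i$ has cost
\[
\bigl(t-(t-1)\gamma\bigr)\OPT(I)+(t-1)\gamma\,\mu_0(I)+\gamma\,\mu_1(I),
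\]
by~\eqref{eq:asg}. This gives the whole segment.

Conversely, consider an $\ABC$-competitive algorithm. The instances $x=\hat x=1^n$ show that $\alpha\geq1$. For $b\in\{0,1\}$, let $\pi_b=\sum_{i=1}^np_i$ when $\hat x=b^n$. Taking $x=0^n$ gives $\pi_0\leq\kappa$ and $\pi_1\leq\gamma n+\kappa$. Taking $x=1^n$ gives
\[
tn-(t-1)\pi_0\leq(\alpha+\beta)n+\kappa\quad\text{and}\quad tn-(t-1)\pi_1\leq\alpha n+\kappa .
\]
Substituting the bounds on $\pi_0$ and $\pi_1$ and letting $n\to\infty$ yields the two remaining inequalities.
\end{proof}

\section{Hierarchies of Randomized Complexity Classes}

\subsection{Introducing the Classes}

\begin{definition}
Let $t\geq1$ be real and let $(\eta_0,\eta_1)$ be a pair of error measures. With respect to this pair, a problem $P$
\begin{itemize}
\item belongs to $\RCE{t}$ if $\ASGR{t}\geq_{\mathrm o}P$,
\item is \emph{$\RCE{t}$-hard} if $P\geq_{\mathrm o}\ASGR{t}$, and
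\item is \emph{$\RCE{t}$-complete} if both hold.
\end{itemize}
\end{definition}

Using $\ASGD{t}$ instead, for $t\in\ZZ^+$, gives the classes $\CE{t}$ of~\cite{BBFL}.

\subsection{Separating the Classes}

\begin{theorem}\label{thm:hierarchy}
Let $(\eta_0,\eta_1)$ be any pair of error measures.
\begin{enumerate}
\item For all reals $1\leq s<t$, $\RCE{s}\subsetneq\RCE{t}$.\label{it:h1}
\item For all $t\in\ZZ^+$, $\RCE{t}\subseteq\CE{t}$.\label{it:h2}
\item For all integers $t\geq2$ and reals $s\geq1$, no problem in $\RCM{s}$ is $\CM{t}$-hard. In particular, $\RCM{t}\subsetneq\CM{t}$.\label{it:h3}
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Towards~\ref{it:h1}:}
The cost~\eqref{eq:asg} is nondecreasing in $t$, while the optimal cost and the errors do not depend on $t$. Hence $\ASGR{t}\geq_{\mathrm o}\ASGR{s}$, which gives the inclusion. Whether $(s,0,0)$ is achievable does not depend on the error measures. By Theorem~\ref{thm:asg}, it is achievable for $\ASGR{s}$ but not for $\ASGR{t}$, so $\ASGR{t}\notin\RCE{s}$.

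\textbf{Towards~\ref{it:h2}:}
Deterministic algorithms are special randomized ones, so $\ASGD{t}\geq_{\mathrm o}\ASGR{t}$.

\textbf{Towards~\ref{it:h3}:}
Such a problem $P$ would give $\Delta_s\subseteq\Reg(P)\subseteq\Reg(\ASGD{t})$. But $\Delta_s$ contains $(\frac32,s,1-\frac1{2s})$, which Lemma~\ref{lem:jump} excludes.
\end{proof}

\subsection{Complete Problems}

The complete problems of~\cite{BBFL} carry over. In $\textsc{VC}_t$, the vertices of a graph of maximum degree at most $t$ arrive with their edges to earlier vertices, and the algorithm must decide on arrival which of them form its vertex cover. In $\textsc{IR}_t$, intervals arrive, each overlapping at most $t$ others, and the algorithm must decide on arrival which to remove so that the rest are disjoint. The cost is the number of chosen vertices or removed intervals.

\begin{proposition}
For $t\in\ZZ^+$ and insertion monotone $(\eta_0,\eta_1)$, both $\VCR{t}$ and $\IRR{t}$ are $\RCE{t}$-complete.
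\end{proposition}
\begin{proof}
The reductions in~\cite{BBFL} from $\textsc{IR}_t$ to $\textsc{VC}_t$ and from $\textsc{VC}_t$ to $\ASG{t}$ preserve $x$, $\hat x$, and the optimal cost, and they turn each deterministic algorithm into one of no larger cost. The instances they produce do not depend on the algorithm. Applying them to each outcome of the random choices proves membership.

The hardness reduction in~\cite{BBFL} inspects the outputs of the algorithm, so we make it oblivious. Given $(x,\hat x)$, present isolated vertices $v_1,\ldots,v_n$ with predictions $\hat x$, and guess $y_i=1$ if $v_i$ is put in the cover. Afterwards, attach $t$ leaves, with prediction $0$, to each $v_i$ with $x_i=1$. Then $x$ followed by zeros encodes an optimal cover, and the errors have not increased. If $x_i=1$ and $y_i=0$, the cover must contain all $t$ leaves of $v_i$. Its size is therefore at least $\sum_i(y_i+tx_i(1-y_i))$. For $\textsc{IR}_t$, represent the $v_i$ by disjoint intervals and their leaves by disjoint subintervals.
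\end{proof}

\section{Deterministic Paging is $\boldsymbol{\RCM{k}}$-Complete}

To reduce paging to randomized string guessing, we treat the guessing probability $p_i$ as an advance payment towards evicting item $i$. The unpaid part, $1-p_i$, becomes the weight of the item in a weighted caching instance.

Suppose that each item $i$ arrives with a weight $w_i\geq0$. The algorithm \GD{} gives item $i$ an initial credit of $w_i$, replacing any earlier credit of its page. On a fault with a full cache, it subtracts the smallest credit in the cache from the credits of all $k$ cached items and evicts an item whose credit is now zero. The next lemma is Young's bound~\cite{Y94}. We include a proof because our weights belong to requests rather than to pages.

\begin{lemma}\label{lem:gd}
Let $y_i\in\{0,1\}$ indicate whether \GD{} evicts item $i$. Then $\sum_iw_iy_i\leq k\sum_iw_ix_i$.
\end{lemma}
\begin{proof}
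Let $\delta_j$ be the amount subtracted from each cached item at time $j$. An evicted item has lost all its credit, so $\sum_iw_iy_i\leq k\sum_j\delta_j$. The $k$ items losing credit at time $j$ represent pages other than $r_j$. Once \LFD{} has served $r_j$, it lacks at least one of them, say $i$, and then $x_i=1$. Charge $\delta_j$ to $i$. No item is charged more than its initial credit, so $\sum_j\delta_j\leq\sum_iw_ix_i$.
\end{proof}

\begin{lemma}\label{lem:member}
For every $k\in\ZZ^+$ and every pair of error measures, $\PAGD{k}\in\RCE{k}$.
\end{lemma}
\begin{proof}
Let $\ALG'$ be a randomized algorithm for $\ASG{k}$. Given a paging instance $I=(x,\hat x,r)$, let $I'$ be the string guessing instance with the same $x$ and $\hat x$. The probability $p_i$ that $\ALG'$ guesses $1$ is determined by $\hat x_1,\ldots,\hat x_i$. Thus, \GD{} with $w_i=1-p_i$ is a deterministic online algorithm, which we call \ALG. By Lemma~\ref{lem:gd} and~\eqref{eq:asg},
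\begin{align*}
\ALG(I)&\leq k+\sum_ip_iy_i+\sum_iw_iy_i\\
&\leq k+\sum_ip_i+k\sum_i(1-p_i)x_i=k+\ALG'(I').
\end{align*}
The two instances have the same errors, and $\OPT(I')\leq\OPT(I)$ by~\eqref{eq:opt}. Hence \ALG{} achieves every triple that $\ALG'$ achieves.
\end{proof}

\begin{theorem}\label{thm:det}
Let $k\in\ZZ^+$.
\begin{enumerate}
\item $\PAG{k}$ has a deterministic $\ABC$-competitive algorithm if and only if $\alpha\geq1$, $\alpha+\beta\geq k$, and $\alpha+(k-1)\gamma\geq k$.\label{it:d1}
\item $\PAGD{k}$ is $\RCM{k}$-complete.\label{it:d2}
\item $\PAGD{k}$ is not $\CM{t}$-hard for any integer $t\geq2$.\label{it:d3}
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:asg}, Lemma~\ref{lem:member}, and Theorem~\ref{thm:known}\ref{it:knownlower} give
\[
\Delta_k=\Reg(\ASGR{k})\subseteq\Reg(\PAGD{k})\subseteq\Delta_k .
\]
This proves~\ref{it:d1} and~\ref{it:d2}, and~\ref{it:d3} follows from Theorem~\ref{thm:hierarchy}\ref{it:h3}.
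\end{proof}

Concretely, every Pareto-optimal triple is attained by \GD{} with weight $1$ for predictions of $0$ and weight $1-\gamma$ for predictions of $1$.

\section{Randomized Paging and $\boldsymbol{\RCM{H_k}}$}

From now on, $k\geq2$. For integers $c\geq0$, let
\[
\gamma_c=\frac{c}{c+k}\quad\text{and}\quad\alpha_c=\gamma_c+H_{c+k}-H_c .
\]
Note that $(\gamma_0,\alpha_0)=(0,H_k)$ and that $(\gamma_c,\alpha_c)\to(1,1)$ as $c\to\infty$.

\begin{definition}
The function $f_k$ interpolates linearly between the points $(\gamma_c,\alpha_c)$ on $[0,1)$, and $f_k(\gamma)=1$ for $\gamma\geq1$.
\end{definition}

Evaluating at the two endpoints shows that, for $c\geq1$,
\begin{equation}\label{eq:line}
f_k(\gamma)=1+H_{c+k-1}-H_c-\frac{k-1}{c}\,\gamma\qquad\text{for }\gamma_{c-1}\leq\gamma\leq\gamma_c .
\end{equation}
Thus, $f_k$ decreases strictly from $H_k$ to $1$ on $[0,1]$. We will show that $f_k(\gamma)$ is the smallest $\alpha$ achievable with a given $\gamma$.

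\subsection{Lower Bounds}

The following instances adapt the phase construction of Fiat et al.~\cite{FKLMSY91}. The case $c=1$ of~\ref{it:l1} was proven in~\cite{ABE}.

\begin{lemma}\label{lem:lower}
Every $\ABC\in\Reg(\PAGR{k})$ satisfies
\begin{enumerate}
\item $\alpha+\frac{k-1}{c}\gamma\geq1+H_{c+k-1}-H_c$ for all $c\in\ZZ^+$, and\label{it:l1}
\item $2\alpha+\beta+\gamma\geq2+H_{k-1}$.\label{it:l2}
\end{enumerate}
\end{lemma}
\begin{proof}
We use random instances on $k+c$ pages, some of which are marked. A \emph{round} marks one of the $h>c$ unmarked pages, chosen uniformly at random, and then requests all marked pages with prediction $0$. A round costs any algorithm at least $c/h$ in expectation. Indeed, if a marked page is missing from its cache when the round starts, it pays at least $1$, and otherwise at least $c$ unmarked pages are missing.

The instances consist of arbitrarily many phases, so additive constants can be ignored. Each phase starts with a set $M$ of $k$ pages and no marks. It ends with $k$ marked pages, which form the next $M$.

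\textbf{Towards~\ref{it:l1}:}
A phase requests the pages of $M$ and then the other $c$ pages. The last of these $k+c$ requests has prediction $0$, and its page is marked. All the others have prediction $1$. Then $k-1$ rounds follow. Any algorithm pays at least $c$ on the first $k+c$ requests, so its expected cost in the phase is at least
\[
c+\sum_{h=c+1}^{c+k-1}\frac ch=c\,(1+H_{c+k-1}-H_c).
\]
By induction, \LFD{} holds $M$ after the first $k$ requests of the phase, and it faults on the next $c$. At each of these faults, at most $k-1$ of its cached pages will be marked in the phase, and its other cached pages are not requested again in the phase. So it evicts exactly the $c$ pages that stay unmarked, and it ends the phase holding the next $M$. Hence, the phase contributes $c$ to $\sum_ix_i$, nothing to $\mu_0$, and $k-1$ to $\mu_1$. It follows that $\alpha c+\gamma(k-1)\geq c(1+H_{c+k-1}-H_c)$.

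\textbf{Towards~\ref{it:l2}:}
Let $c=1$. A phase requests the pages of $M$ and then the remaining page, $b$. One page $a\in M$ gets prediction $1$ here, and all other predictions in the phase are $0$. Now toss a fair coin. On heads, mark and request all pages except $a$. On tails, mark $a$ and $b$, request $a$, and perform $k-2$ rounds.

Any algorithm pays at least $1$ on the first $k+1$ requests. After serving $b$, it lacks a page of $M$, and with probability $1/2$, that page is requested before any rounds take place. Its expected cost is thus at least $1+\frac12+\frac12(H_{k-1}-1)$. Again, \LFD{} evicts only the page that stays unmarked. On heads, there are no errors, and on tails, there is one of each kind. Hence $\alpha+\frac12(\beta+\gamma)\geq1+\frac12H_{k-1}$.
\end{proof}

\subsection{A Priority Algorithm}

Fix an instance, and let $T\subseteq[n]$ be the set of times at which \LFD{} evicts. Thus, $|T|=\sum_ix_i$.

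Item $i$ \emph{dies} at the time $\nu(i)$ of the next request to its page. The items that are still alive at time $n$ die at times $n+1,n+2,\ldots$: first those that \LFD{} never evicts, and then the others in reverse order of eviction. After time $n$, there are no requests or evictions. With this convention, at most one item dies at a time, and \LFD{} always evicts the cached item that dies last. Let
\[
A_j=\{i\in[n]\mid i\leq j<\nu(i)\}\quad\text{and}\quad A_j^-=A_j\setminus\{j\}.
\]
So $A_j$ is the set of items alive at time $j$, and $A_j^-$ is $A_{j-1}$ without the item, if any, that dies at time $j$.

For $S\subseteq[n]$, consider a queue that each item of $S$ joins on arrival and from which one item, if present, is removed at each time in $T$. Its length is given by $q_0(S)=0$ and
\[
q_j(S)=\max\bigl\{q_{j-1}(S)-\ind{j\in T},\,0\bigr\}+\ind{j\in S}.
\]
Unfolding the recursion gives, for $j\geq1$,
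\begin{equation}\label{eq:queue}
q_j(S)=\max_{1\leq i\leq j}\bigl(|S\cap[i,j]|-|T\cap(i,j]|\bigr).
\end{equation}
Hence $q_j(S)$ is nondecreasing in $S$ and depends only on $S\cap[j]$. If it is positive, the maximum is attained at some $i\in S$. For an item $i\leq j$ with $i\notin S$, let
\[
d_j(i,S)=q_j(S\cup\{i\})-q_j(S).
\]
These two queues differ by one at time $i$. They continue to do so until a removal finds the shorter one empty, and from then on they have equal lengths. This gives the following.

\begin{observation}\label{obs:d}
We have $d_j(i,S)=1$ if $q_{l-1}(S)>0$ for all $l\in T\cap(i,j]$, and $d_j(i,S)=0$ otherwise. In particular, $d_j(i,S)$ is nondecreasing in $S$ and nonincreasing in $j$.
\end{observation}

The analysis uses two families of indicators, defined for every $S\subseteq[n]$:
\begin{align*}
e_i(S)&=1-d_{\nu(i)-1}\bigl(i,\,S\cap A^-_{\nu(i)}\bigr)&&\text{for }i\in[n],\\
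z_j(S)&=\ind{q_{j-1}(S\cap A_j^-)>0}&&\text{for }j\in T.
\end{align*}
The indicator $e_i(S)$ will account for evicting $i$ when $S$ is the set of items of lower priority. It is nonincreasing in $S$ and does not depend on whether $i\in S$. The indicator $z_j(S)$ is nondecreasing in $S$.

\begin{lemma}\label{lem:lfd}
The following hold.
\begin{enumerate}
\item $q_j(A_j)\leq k$ for all $j$, and $q_n(A_n)=k'$.\label{it:f1}
\item For $j\in[n]$, $j\in T$ if and only if $q_{j-1}(A_j^-)=k$.\label{it:f2}
\item $e_i([n])=x_i$ for all $i\in[n]$.\label{it:f3}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U_w=\{i\in[n]\mid\nu(i)\geq w\}$. For $j<w$, we claim that $q_j(U_w)$ is the number of items of $U_w$ in the cache of \LFD{} after time $j$. No item of $U_w$ dies before time $w$, and each enters the cache on arrival. At a time in $T$, \LFD{} evicts an item of $U_w$ exactly if it holds one. So the two quantities obey the same recursion.

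Taking $w=j+1$ proves~\ref{it:f1}. It also shows that $q_{j-1}(A_j^-)$ is the number of pages other than $r_j$ that \LFD{} holds just before time $j$, which proves~\ref{it:f2}. Finally, for $j=\nu(i)$, we have $1-e_i([n])=q_{j-1}(U_j)-q_{j-1}(U_{j+1})$. This difference indicates whether \LFD{} still holds $i$ when it dies, which proves~\ref{it:f3}.
\end{proof}

\begin{definition}\label{def:prio}
Let $\lambda\in[0,1]$. The algorithm $\PRIO{\lambda}$ draws an independent uniform $u_i\in(0,1)$ for each item $i$. The \emph{priority} of $i$ is $\lambda u_i$ if $\hat x_i=1$, and $u_i$ if $\hat x_i=0$. Items are ordered by increasing priority, with ties broken by $u_i$ and then by index. Let $L_i$ be the set of items preceding $i$. After time $j$, the cache holds the items
\[
\{i\in A_j\mid d_j(i,L_i\cap A_j)=1\}.
\]
\end{definition}

For $\lambda=1$, the predictions are ignored. For $\lambda=0$, all items predicted $1$ precede all items predicted $0$, and each group is in random order.

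\begin{lemma}\label{lem:valid}
$\PRIO{\lambda}$ is an online paging algorithm, and it loads at most $k'+\sum_ie_i(L_i)$ pages.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lfd}\ref{it:f2} and induction, $T\cap[j]$ is determined by $r_1,\ldots,r_j$, so the rule is online. The sum of $d_j(i,L_i\cap A_j)$ over $i\in A_j$ telescopes to $q_j(A_j)\leq k$, so the items fit in the cache. By Observation~\ref{obs:d}, item $j$ is among them. The same observation gives, for $i\in A_{j-1}$,
\[
d_j(i,L_i\cap A_j)\leq d_{j-1}(i,L_i\cap A_j^-)\leq d_{j-1}(i,L_i\cap A_{j-1}).
\]
Hence, an evicted item is never loaded again, and by the second inequality for $j=\nu(i)$, it has $e_i(L_i)=1$. The number of loads is the number of evictions plus the final number of cached pages, which is $k'$.
\end{proof}

\subsection{Bounding the Number of Evictions}

We first move the accounting from the items to the times in $T$.

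\begin{lemma}\label{lem:count}
For every $S\subseteq[n]$, $\sum_{i\in S}e_i(S)=\sum_{j\in T}z_j(S)$.
\end{lemma}
\begin{proof}
The quantity $q_j(S\cap A_j)$ is zero at time $0$ and again when all items have died. In step $j$, we pass from $q_{j-1}(S\cap A_{j-1})$ to $q_{j-1}(S\cap A_j^-)$ and then to $q_j(S\cap A_j)$. The first move subtracts $1-e_i(S)$ if an item $i\in S$ dies. The second subtracts $z_j(S)$ if $j\in T$, and it adds $1$ if $j\in S$. Thus, $|S|=\sum_{i\in S}(1-e_i(S))+\sum_{j\in T}z_j(S)$.
\end{proof}

Next, we show that adding a sparse random set of items rarely changes an indicator.

\begin{lemma}\label{lem:sparse}
Fix $F\subseteq[n]$, and form $S\supseteq F$ by adding the other items independently, each with probability at most $v\leq1$. For $j\in T$ and $i\in F$, each of the events $z_j(S)\neq z_j(F)$ and $e_i(S)\neq e_i(F)$ has probability at most $1-(1-v)^k$.
\end{lemma}
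\begin{proof}
Consider any time $j\geq1$ and any $A\subseteq A_{j-1}$. Starting from $F\cap A$, add the items of $A\setminus F$ in a fixed order, and let $C$ be the set of those that increase $q_{j-1}$. By Lemma~\ref{lem:lfd}\ref{it:f1}, $|C|\leq k$, so $S$ avoids $C$ with probability at least $(1-v)^k$. In that case, add only the items of $(S\cap A)\setminus F$, in the same order. By Observation~\ref{obs:d}, none of them increases $q_{j-1}$, so
\begin{equation}\label{eq:same}
q_{j-1}(S\cap A)=q_{j-1}(F\cap A).
\end{equation}
For $A=A_j^-$, this implies $z_j(S)=z_j(F)$.

For the second event, we may assume that $e_i(F)=1$, since $e_i$ is nonincreasing. Take $j=\nu(i)$ and $A=A_{j-1}=A_j^-\cup\{i\}$. Then~\eqref{eq:same} gives
\[
q_{j-1}(S\cap A_{j-1})=q_{j-1}(F\cap A_{j-1})=q_{j-1}(F\cap A_j^-)\leq q_{j-1}(S\cap A_j^-),
\]
so $e_i(S)=1$.
\end{proof}

Let $D=\{i\mid\hat x_i=1\}$. For $\theta,v\in(0,1)$, define
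\begin{align*}
S_\theta&=\{i\in D\mid u_i<\theta\}\cup\{i\notin D\mid u_i<\lambda\theta\},\\
S'_v&=D\cup\{i\notin D\mid u_i<v\}.
\end{align*}
The sets $S_\theta$, and the sets $S'_v$ with $v>\lambda$, are initial segments of the order used by $\PRIO{\lambda}$. We treat the two kinds in turn.

\begin{lemma}\label{lem:zeros}
For $v\in(0,1)$,
\[
\EE\sum_{i\in S'_v\setminus D}e_i(S'_v)\leq\bigl(1-(1-v)^k\bigr)\mu_0(I).
\]
\end{lemma}
\begin{proof}
For $S\supseteq D$, subtract the identity of Lemma~\ref{lem:count} for $D$ from the one for $S$:
\[
\sum_{i\in S\setminus D}e_i(S)=\sum_{j\in T}\bigl(z_j(S)-z_j(D)\bigr)+\sum_{i\in D}\bigl(e_i(D)-e_i(S)\bigr).
\]
Each term on the right is $0$ or $1$ and is nondecreasing in $S$. For $S=[n]$, the left-hand side is $\mu_0(I)$, by Lemma~\ref{lem:lfd}\ref{it:f3}. So all but $\mu_0(I)$ fixed terms vanish for every $S$. By Lemma~\ref{lem:sparse}, each of the remaining terms has expectation at most $1-(1-v)^k$ when $S=S'_v$.
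\end{proof}

The next lemma is the source of the exact constants. At a time in $T$, we look at the $m=k+c$ most recent alive items of $D$. If at most $c$ of them are sampled, the older items do not matter. We can then replace the independent sample by one that repeats with period $m$, for which this condition becomes the same event at all times.

\begin{lemma}\label{lem:periodic}
Let $c\geq0$ be an integer, let $m=k+c$, and let $B$ be binomially distributed with parameters $m$ and $\theta$. Then
\[
\EE\sum_{j\in T}z_j(S_\theta)\leq|T|\Bigl(\Pr[B>c]+k\lambda\theta\Pr[B\leq c]\Bigr)+\frac{|D|}{m}\,\EE\bigl[B\cdot\ind{B\leq c}\bigr].
\]
\end{lemma}
\begin{proof}
Let $F=S_\theta\cap D$, and fix $j\in T$. Let $a_1>\cdots>a_\ell$ be the items of $D\cap A_j^-$, and put $\sigma_h=\ind{a_h\in F}$. If $\ell<m$, extend the sequence to length $m$ by independent bits that are $1$ with probability $\theta$. Then $B_j=\sigma_1+\cdots+\sigma_m$ is distributed as $B$. Conditioned on $F$ and the extra bits, Lemma~\ref{lem:sparse} shows that $z_j(S_\theta)\neq z_j(F)$ has probability at most $k\lambda\theta$. Therefore,
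\begin{equation}\label{eq:split}
\EE z_j(S_\theta)\leq\Pr[B>c]+k\lambda\theta\Pr[B\leq c]+\Pr[B_j\leq c\text{ and }z_j(F)=1].
\end{equation}
It remains to bound the sum over $j\in T$ of the last term.

Suppose that $B_j\leq c$ and $z_j(F)=1$. By~\eqref{eq:queue}, there is an $h\leq\ell$ with
\[
\sigma_1+\cdots+\sigma_h>|T\cap(a_h,j-1]|\geq h-k,
\]
where the second inequality holds because $q_{j-1}(D\cap A_j^-)\leq k$. If $h\geq m$, the left-hand side would be at most $c+(h-m)=h-k$. Hence $h<m$. Let $b_1>b_2>\cdots$ be all the items of $D\cap[j-1]$, alive or not. Since $b_h\geq a_h$,
\begin{equation}\label{eq:witness}
\sigma_1+\cdots+\sigma_h>|T\cap(b_h,j-1]|.
\end{equation}
Let $E_j\subseteq\{0,1\}^m$ be the set of strings that have at most $c$ ones and satisfy~\eqref{eq:witness} for some $h\leq\min\{\ell,m\}$. This set depends only on the instance. We have shown that the last term of~\eqref{eq:split} is at most $\Pr[(\sigma_1,\ldots,\sigma_m)\in E_j]$.

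Now draw independent bits $\xi_0,\ldots,\xi_{m-1}$, each equal to $1$ with probability $\theta$, and let $B^*$ be their sum. Define $F^*\subseteq D$ by including the $g$th smallest item of $D$ if and only if $\xi_{g\bmod m}=1$. With $g_j=|D\cap[j-1]|$, put
\[
\sigma^j_h=\xi_{(g_j-h+1)\bmod m}\qquad\text{for }h=1,\ldots,m.
\]
The string $\sigma^j$ is a fixed permutation of $\xi$. So it has the same distribution as $(\sigma_1,\ldots,\sigma_m)$, and it has $B^*$ ones. Moreover, $\sigma^j_h=\ind{b_h\in F^*}$ whenever $b_h$ exists. By~\eqref{eq:queue}, $\sigma^j\in E_j$ therefore implies that $B^*\leq c$ and $q_{j-1}(F^*)>0$.

Every $j\in T$ with $q_{j-1}(F^*)>0$ removes an item from the queue of $F^*$, so there are at most $|F^*|$ such times. Consequently,
\[
\sum_{j\in T}\Pr[\sigma^j\in E_j]\leq\EE\bigl[|F^*|\cdot\ind{B^*\leq c}\bigr]=\frac{|D|}{m}\,\EE\bigl[B^*\cdot\ind{B^*\leq c}\bigr].
\]
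The equality holds because, given $B^*$, each item of $D$ is in $F^*$ with probability $B^*/m$.
\end{proof}

We now integrate over the thresholds. The first step of the proof follows Owen's integral formula for the Shapley value~\cite{O72} and the potential of Hart and Mas-Colell~\cite{HM89}.

\begin{lemma}\label{lem:upper}
For every $\lambda\in[0,1]$, every integer $c\geq0$, and every instance $I$,
\[
\PRIO{\lambda}(I)\leq\Bigl(\alpha_c+\frac{\lambda k(c+1)}{c+k+1}\Bigr)\OPT(I)+\bigl(J_\lambda-\gamma_c\bigr)\mu_0(I)+\gamma_c\,\mu_1(I),
\]
where $J_\lambda=\int_\lambda^1\bigl(1-(1-v)^k\bigr)\frac{dv}{v}$.
\end{lemma}
\begin{proof}
Condition on $u_i$. Almost surely, $L_i=S_\theta\setminus\{i\}$ if $i\in D$ and $u_i=\theta$, or if $i\notin D$ and $u_i=\lambda\theta$. Similarly, $L_i=S'_v\setminus\{i\}$ if $i\notin D$ and $u_i=v>\lambda$. For fixed $\theta$ and $v$, the variables $e_i(S_\theta)$ and $e_i(S'_v)$ are independent of $u_i$. Hence,
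\[
\EE e_i(L_i)=
\begin{cases}
\int_0^1\EE e_i(S_\theta)\,d\theta&\text{if }i\in D,\\[1ex]
\lambda\int_0^1\EE e_i(S_\theta)\,d\theta+\int_\lambda^1\EE e_i(S'_v)\,dv&\text{if }i\notin D.
\end{cases}
\]
An item of $D$ is in $S_\theta$ with probability $\theta$. Any other item is in $S_\theta$ with probability $\lambda\theta$ and in $S'_v$ with probability $v$. Using independence once more,
\begin{equation}\label{eq:integral}
\sum_{i=1}^n\EE e_i(L_i)=\int_0^1\EE\sum_{i\in S_\theta}e_i(S_\theta)\,\frac{d\theta}{\theta}+\int_\lambda^1\EE\sum_{i\in S'_v\setminus D}e_i(S'_v)\,\frac{dv}{v}.
\end{equation}
By Lemma~\ref{lem:zeros}, the second integral is at most $J_\lambda\mu_0(I)$. To the first, we apply Lemmas~\ref{lem:count} and~\ref{lem:periodic} together with the beta integrals
\[
\int_0^1\Pr[B=h]\,\frac{d\theta}{\theta}=\frac1h\quad(1\leq h\leq m),\qquad
\int_0^1\Pr[B=h]\,d\theta=\frac1{m+1}\quad(0\leq h\leq m).
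\]
This bounds~\eqref{eq:integral} by
\[
\Bigl(H_m-H_c+\frac{\lambda k(c+1)}{m+1}\Bigr)|T|+\gamma_c|D|+J_\lambda\mu_0(I).
\]
Substitute $|D|=|T|-\mu_0(I)+\mu_1(I)$. Since $\OPT(I)=k'+|T|$ and $\alpha_c\geq1$, the claim follows from Lemma~\ref{lem:valid}.
\end{proof}

\subsection{The Resulting Trade-Offs}

\begin{theorem}\label{thm:rand}
Let $k\geq2$.
\begin{enumerate}
\item Every $\ABC\in\Reg(\PAGR{k})$ satisfies\label{it:r1}
\begin{equation}\label{eq:necessary}
\alpha\geq f_k(\gamma)\quad\text{and}\quad\alpha+\beta\geq H_k .
\end{equation}
\item $\PRIO{0}$ is strictly $\bigl(f_k(\gamma),H_k-\gamma,\gamma\bigr)$-competitive for all $\gamma\in[0,1]$ simultaneously.\label{it:r2}
\item If a nonnegative triple $\ABC$ satisfies~\eqref{eq:necessary}, then $(\alpha+1,\beta,\gamma)\in\Reg(\PAGR{k})$.\label{it:r3}
\item For $k\geq3$, some nonnegative triple satisfying~\eqref{eq:necessary} is not in $\Reg(\PAGR{k})$.\label{it:r4}
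\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Towards~\ref{it:r1}:}
For $\gamma<1$, the first inequality follows from Lemma~\ref{lem:lower}\ref{it:l1} and~\eqref{eq:line}. For $\gamma\geq1$, it says that $\alpha\geq1$. The second inequality is part of Theorem~\ref{thm:known}\ref{it:knownlower}.

\textbf{Towards~\ref{it:r2}:}
We have $J_0=\sum_{h=0}^{k-1}\int_0^1(1-v)^h\,dv=H_k$, so Lemma~\ref{lem:upper} proves the claim for each $\gamma=\gamma_c$. The algorithm does not depend on $c$. Convex combinations of consecutive bounds give all $\gamma<1$, and letting $c\to\infty$ gives $\gamma=1$.

\textbf{Towards~\ref{it:r3}:}
For $c\geq1$, choose $\lambda=\frac{c+k+1}{k(c+1)}$, which is at most $1$ because $k\geq2$. Since $y\mapsto\ln(1+y)$ has slope at most $1$ for $y\geq0$,
\begin{align*}
J_\lambda\leq\ln\frac1\lambda&\leq\ln\frac{(k+1)(c+1)}{c+k+1}
=\sum_{h=1}^k\Bigl(\ln\bigl(1+\tfrac1h\bigr)-\ln\bigl(1+\tfrac1{c+h}\bigr)\Bigr)\\
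&\leq H_k-(H_{c+k}-H_c).
\end{align*}
By Lemma~\ref{lem:upper}, the triple $(\alpha_c+1,H_k-\alpha_c,\gamma_c)$ is thus achievable. For $c=0$, this holds by Theorem~\ref{thm:known}\ref{it:knownupper}.

Now let $\ABC$ satisfy~\eqref{eq:necessary}, and put $a=f_k(\gamma)$. The triple $(a+1,H_k-a,\gamma)$ is achievable, by convexity if $\gamma<1$ and by~\ref{it:r2} otherwise. Since $\mu_0\leq\OPT$, we may move the amount $\min\{\alpha,H_k\}-a\geq0$ from its second coordinate to its first. The resulting triple is coordinatewise at most $(\alpha+1,\beta,\gamma)$.

\textbf{Towards~\ref{it:r4}:}
Take $(\alpha_c,H_k-\alpha_c,\gamma_c)$ with $c=k$. For this triple, $2\alpha+\beta+\gamma=1+H_{2k}$, so Lemma~\ref{lem:lower}\ref{it:l2} would require $H_{2k}-H_{k-1}\geq1$. But this difference is $19/20$ for $k=3$ and decreases with $k$.
\end{proof}

Since $f_k(\gamma)>1$ for $\gamma<1$, Items~\ref{it:r1} and~\ref{it:r2} settle the case of consistency $1$.

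\begin{corollary}\label{cor:consistent}
$\PAG{k}$ has a randomized $(1,\beta,\gamma)$-competitive algorithm if and only if $\beta\geq H_k-1$ and $\gamma\geq1$.
\end{corollary}

The next corollary gives the dependence on $\mu_1$ asked for in~\cite{ABE}.

\begin{corollary}
For every nonempty instance $I$,
\[
\PRIO{0}(I)\leq\Bigl(1+\ln\Bigl(1+\frac{\mu_1(I)}{\OPT(I)}\Bigr)\Bigr)\OPT(I)+H_k\,\mu_0(I).
\]
\end{corollary}
\begin{proof}
Let $0<\gamma<1$, choose $c$ as in~\eqref{eq:line}, and put $y=(c+k-1)/c$. Using $H_{c+k-1}-H_c\leq\ln y$ and $\ln(\gamma y)\leq\gamma y-1$, we get
\begin{equation}\label{eq:log}
f_k(\gamma)\leq1+\ln y-\gamma(y-1)\leq\gamma+\ln(1/\gamma).
\end{equation}
The resulting bound also holds for $\gamma=1$. Now apply Theorem~\ref{thm:rand}\ref{it:r2} with $\gamma=\OPT(I)/(\OPT(I)+\mu_1(I))$.
\end{proof}

For fixed $\gamma\in(0,1)$ and $k\to\infty$, we have $c\to\infty$ and $y\to1/\gamma$, so both inequalities in~\eqref{eq:log} become tight. Finally, we locate randomized paging in the hierarchy.

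\begin{corollary}
$\PAGR{k}\in\RCM{t}$ if and only if $t\geq H_k$, and $\PAGR{k}$ is not $\RCM{t}$-hard for any $t>1$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:known}\ref{it:knownupper} and Corollary~\ref{cor:consistent}, the convex set $\Reg(\PAGR{k})$ contains $(H_k,0,0)$ and $(1,H_k-1,1)$. Hence it contains $\Delta_{H_k}$, and with it $\Delta_t$ for all $t\geq H_k$. For $t<H_k$, it does not contain $(t,0,0)\in\Delta_t$.

Hardness would imply that $(\alpha_c,H_k,\gamma_c)\in\Delta_t$ for all $c$, and thus that $\alpha_c-1\geq(t-1)\frac{k}{c+k}$. However, $\alpha_c-1\leq\frac kc-\frac k{c+k}=\frac kc\cdot\frac{k}{c+k}$, so this fails for $c>k/(t-1)$.
\end{proof}

\section{Concluding Remarks and Future Work}

Randomized string guessing gives a strict hierarchy with a class for every real $t\geq1$. Deterministic paging with discard predictions is complete for level $k$, and all its achievable triples are now known. Randomized paging first appears at level $H_k$, and we have found its exact trade-off between $\alpha$ and $\gamma$.

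We have not determined the full region of randomized paging. For $\gamma\leq1$ and $\beta\geq H_k-\gamma$, the smallest $\alpha$ is exactly $f_k(\gamma)$. For smaller $\beta$, Theorem~\ref{thm:rand} in general leaves a gap of at most $1$ in $\alpha$. It also shows that, for $k\geq3$, the two inequalities in~\eqref{eq:necessary} do not describe the region. An exact description needs inequalities involving all three coefficients, such as the one in Lemma~\ref{lem:lower}\ref{it:l2}.

The $c$th inequality of Lemma~\ref{lem:lower}\ref{it:l1} uses $k+c$ pages, so a better trade-off may be possible on a small fixed universe. It would also be interesting to know for which other pairs of error measures deterministic paging is complete, since Lemma~\ref{lem:member} gives membership for all of them.

\end{document}
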